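# Many vicious accelerating walkers and Lévy flights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that $N$ vicious walkers keep their order up to time $t$ typically decays as $t^{-\alpha_N}$. For accelerating walkers and Lévy flights with $N>2$, Xu and Schwarz estimated $\alpha_N$ numerically. We prove that, for every nonzero symmetric Lévy noise, both models survive with probability $O(t^{C_*-N})$, where $C_*$ is an absolute constant. This bound is sharp up to the value of $C_*$: for each Lévy index $\mu<2$, both models satisfy $\alpha_N=N-\delta+o(1)$ as $N\to\infty$, with $\delta$ finite. For flights we also prove that $\alpha_N$ depends on $\mu$ for every $N\ge3$, as Xu and Schwarz suggested, and that it jumps by $(N-2)(N-3)/4$ at $\mu=2$.

## I. Introduction

Place $N$ independent walkers on a line and stop the system as soon as two of them meet or cross. For Brownian walkers the survival probability $s(t)$ decays with Fisher's exponent $\alpha_N=N(N-1)/4$ [1]. Xu and Schwarz [2] studied two variants for which the method of images is unavailable. For Gaussian accelerating walkers they measured $\alpha_N$ up to $N=10$ and conjectured $\alpha_N\le N(N-1)/8$. For non-crossing Lévy flights of index $\mu=1$ they found $\alpha_3=1.31\pm0.03$ and $\alpha_4=2.3\pm0.1$. They suggested that $\alpha_N$ varies with $\mu$ whenever $N>2$, and asked for a higher-dimensional counterpart of the Sparre Andersen theorem.

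The two-body problem is solved. Two flights have $s(t)\asymp t^{-1/2}$ for every $\mu$ [3]. Two accelerating walkers have $s(t)\asymp t^{-1/4}$ for Gaussian noise [4] and $s(t)\asymp t^{-1/(\mu+2)}$ for symmetric stable noise [5]. The theory of rotation-invariant stable processes in cones [6] does not apply to larger $N$, because here only one coordinate jumps at a time.

The closest earlier work is by Denisov and Wachtel [7]. They showed, for a range of tail indices above 2, that ordered walks survive by ejecting an outer walker in one big jump. We use their mechanism in our lower bounds on $s(t)$. For tail index below 2 they predicted, without proof, the exponent $N-3/2$. For the related problem of $N$ ordered running maxima of independent variables, Ben-Naim, Krapivsky and Lemons [8] argued that the exponent lies between $N-\sum_{k\le N}1/k$ and $N$.

Let $L_1,\dots,L_N$ be independent copies of a nonzero symmetric Lévy process $L$, with
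$$E e^{ikL(t)}=e^{-t\psi(k)},\qquad \psi(k)=Dk^2+\int(1-\cos kz)\,\nu(dz).$$
We start the clock at $t=1$ and set
$$V_i(t)=v_i+L_i(t-1),\qquad x_i(t)=x_i(1)+\int_1^tV_i(u)\,du,\qquad Y_i(t)=x_i(t)/t .$$
Accelerating walkers survive while $x_1<\dots<x_N$. Flights survive while $V_1<\dots<V_N$. Stable noise of index $\mu\in(0,2]$ means $\psi(k)=|k|^\mu$.

**Result 1.** There is an absolute constant $C_*$ such that, in both models, for every $L$, every $N$ and every initial state,
$$s(t)\le A\,t^{C_*-N}\qquad(t\ge1).\tag{1}$$
Only the amplitude $A$ depends on $L$, $N$ and the initial state.

**Result 2.** Take stable noise and strictly ordered initial positions. For accelerating walkers assume also $v_1\le\dots\le v_N$, which includes a start from rest. In both models $s(t)=t^{-\alpha_N(\mu)+o(1)}$, with $\alpha_N(\mu)$ independent of the initial state. For $\mu<2$ the sequence $N-\alpha_N(\mu)$ is nondecreasing and bounded by $C_*$. Hence
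$$\alpha_N(\mu)=N-\delta(\mu)+o(1)\qquad(N\to\infty),\tag{2}$$
where $\delta(\mu)\le C_*$ may depend on the model.

**Result 3.** In both models,
$$\lim_{\mu\uparrow2}\alpha_N(\mu)=\min_{1\le k\le N}\,[\alpha_k(2)+N-k].\tag{3}$$
For $N\ge3$ flights this limit is $N-3/2$, while $\alpha_N(\mu)<N-3/2$ for every $\mu<2$.

The main work is Eq. (1). Its proof is a Peierls-type count of connected sets in the plane of walker labels and logarithmic time. A one-walker estimate that it needs is proved in the Appendix.

## II. Vicious accelerating walkers with arbitrary noise

Ordered velocities keep ordered positions ordered. It therefore suffices to prove Eq. (1) for accelerating walkers.

We measure scales with Pruitt's function [9],
$$Q(a)=\frac{2D}{a^2}+\int\min(1,z^2/a^2)\,\nu(dz).$$
It is continuous and positive, it decreases to zero, and $a^2Q(a)$ is nondecreasing. Fix $b=m^4\ge2^{54}$, where $m$ is a large absolute integer chosen in the Appendix, and put $\kappa=b^{-1/3}$. For large integers $r$ choose $\ell_r$ with $Q(\ell_r)=b^{-r}$. Then $\ell_{r+1}\ge\sqrt b\,\ell_r$.

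For a single walker let
$$M(t)=\max\Big(|x(1)|,\ \sup_{1\le u\le t}|V(u)|\Big),$$
so that $|Y(t)|\le M(t)$. Choose $r_0\ge1$ so that $\ell_{r_0-1}$ is defined and $M(1)\le\ell_{r_0}$ for all walkers.

### Stages

We cut each trajectory into stages. The first has level $r_0$ and starts at time 1. A stage of level $r$ starts at a stopping time $\sigma\le b^r$ with $M(\sigma)\le\ell_r$. It ends at
$$\sigma'=\min\big(b^{r+1},\ \inf\{t\ge1:|Y(t)|=2\ell_r\}\big).$$
The next stage starts at $\sigma'$. Its level is the smallest $r'>r$ with $M(\sigma')\le\ell_{r'}$.

Each stage carries three pieces of data.

* The integer $y$ is the least $y\ge0$ such that $|V(u)-V(\sigma)|\le\ell_{r-1}/4$ for all $u\in[\sigma,b^{r-y}]$. This interval may be empty.
* The integer $y'$ is $0$ if $|V(\sigma')|\ge M(\sigma')/2$, and $r'-r$ otherwise.
* The *mark* describes how the stage ends. Divide $(0,b^{r+1}]$ into intervals of length $\epsilon b^r$. The mark records whether $Y$ exits at $+2\ell_r$ or at $-2\ell_r$ and in which interval, or else that there is no exit. There are $H=2b/\epsilon+1$ marks.

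All three are known at time $\sigma'$. For $y$ this holds because an exit forces $V$ to have moved by at least $\ell_r$.

The Appendix shows that $m$ and the integer $1/\epsilon$ can be chosen as absolute constants such that, conditionally on the past at time $\sigma$,
$$P(\text{given mark},\ y=k,\ y'=k',\ r'=r+d)\le b^{-d}\kappa^{\,k+k'+3},\tag{4}$$
$$P(y\ge k)\le16\,b^{2-k}.\tag{5}$$

The *window* of the stage is the integer interval $W=[r-y-1,\ r+y'+1]$. The right side of Eq. (4) is thus $b^{-d}\kappa^{|W|}$.

Fix $T>r_0$. For each walker, record the levels and data of all stages with level at most $T$. Also record the level $r^*$ and the integer $y=y^*$ of its first stage with level above $T$, and give that stage the window $[r^*-y^*-1,\infty)$. The factors $b^{-d}$ telescope. By the strong Markov property and independence, a given record of all $N$ walkers has probability at most
$$(16b^2)^N\,\kappa^{U}\prod_{i=1}^N b^{\,r_0-r_i^*},\qquad U=\sum_{\text{stages of level}\le T}|W|+\sum_i y_i^* .\tag{6}$$
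The product already contains the factor $b^{-NT}$. It remains to show that summing over the records compatible with survival costs at most an absolute constant to the power $T$.

### Active and passive sites

Consider sites $(i,j)$, where $i$ is a walker label and $r_0\le j\le T$ is a column. Call $(i,j)$ *active* if $j$ lies in a recorded window of walker $i$, and *passive* otherwise.

Suppose $(i,j)$ is passive. Then $j$ lies between two consecutive levels $r<\rho$ of walker $i$. The stage of level $r$ has $y'=0$, and $r+2\le j\le\rho-y-2$, where $y$ belongs to the stage of level $\rho$.

That stage starts at a time $\sigma\le b^{j-1}$, with $M(\sigma)>\ell_{\rho-1}$ and $|V(\sigma)|\ge M(\sigma)/2$. Throughout $[\sigma,b^j]$ the velocity keeps its sign and has modulus at least $M(\sigma)/4$. Hence $Y_i(b^j)$ has the sign of $V(\sigma)$, and
$$|Y_i(b^j)|\ge\Big(\frac14-\frac5{4b}\Big)M(\sigma)>2\ell_{\rho-2}.\tag{7}$$
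We call this the sign of the passive site. Consecutive passive sites of one walker have the same sign.

On the other hand, for any stage of level $r$, the definition of $y$ gives
$$|Y(b^{r-y})|\le2\ell_r .\tag{8}$$

### Survival forces connectedness

Assume survival up to time $b^{T+1}$. Let $c_j$ be the largest label of a negative passive site in column $j$, with $c_j=0$ if there is none. By the ordering, passive sites with $i\le c_j$ are negative and those with $i>c_j$ are positive.

Let $\mathcal A$ consist of the active sites, the sites $(c_j,j)$, and the two columns $\{0,\dots,N\}\times\{r_0,T\}$. We claim that $\mathcal A$ is connected when diagonal neighbors count as adjacent.

First take a label $i$ with $\min(c_j,c_{j+1})<i\le\max(c_j,c_{j+1})$. It is active in column $j$ or column $j+1$, since otherwise it would have consecutive passive sites of opposite sign. These active sites join $(c_j,j)$ to $(c_{j+1},j+1)$. So they, all the sites $(c_j,j)$, and the two end columns lie in a single component $\Gamma$.

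Suppose there is another component $\Gamma'$. Each of its sites has $i\ge c_j+2$ or $i\le c_j-2$. Two adjacent sites cannot be of opposite types. Indeed, if $(i,j)$ is of the first type and an adjacent $(i',j')$ is of the second, then $c_j<i<c_{j'}$, which puts $(i,j)$ in $\Gamma$.

Suppose all sites of $\Gamma'$ are of the first type. Let $i$ be the smallest label in $\Gamma'$, and take a window of walker $i$ that meets $\Gamma'$. The window lies entirely in $\Gamma'$, because $\Gamma'$ avoids the end columns. Let $r$ and $y$ belong to its stage.

By the minimality of $i$, walker $i-1$ is passive throughout this window. It is positive there, since $i-1>c_j$. Its next level $\rho$ satisfies $\rho\ge r+2$. Equations (7) and (8) now give
$$Y_{i-1}(b^{r-y})>2\ell_r\ge Y_i(b^{r-y}),$$
which contradicts survival. If all sites are of the second type, use the largest label and its upper neighbor. This proves the claim.

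### Counting

Let $n=|\mathcal A|$. Then $n\le U+T+2N+2$, so
$$\kappa^U\le\kappa^{(n-T-2N-2)/2}\,\kappa^{U/2}.$$
We sum Eq. (6) in four steps.

*Marks.* Order the marks as follows: downward exits from early to late, then no exit, then upward exits from late to early. If a walker first exits $(-2\ell_r,2\ell_r)$ upward, every walker above it has already exited upward. The mirror statement holds for downward exits. So the marks of the $k_r$ walkers that have a stage of level $r$ are nondecreasing in the label. There are at most $\binom{k_r+H-1}{k_r}\le2^{k_r+H}$ such sequences. Since $\sum_rk_r\le n$, all marks together contribute at most $2^{n+HT}$.

*Stages of level at most $T$.* Each site $(i,r)\in\mathcal A$ carries either no stage or one stage with data $y,y'$. Summing their part of $\kappa^{U/2}$ gives at most
$$\Big(1+\sum_{y,y'\ge0}\kappa^{(y+y'+3)/2}\Big)^n\le2^n .$$

*Last stages.* For each walker, $\sum_{r^*>T}\sum_{y^*\ge0}b^{r_0-r^*}\kappa^{y^*/2}\le b^{r_0-T}$.

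*The set $\mathcal A$.* There are at most $8^{2n}$ connected sets of size $n$ containing $(0,r_0)$, as one sees by walking around a spanning tree.

Since $\kappa^{1/2}=b^{-1/6}\le2^{-9}$, we obtain, with $A'$ independent of $T$,
$$s(b^{T+1})\le A'\,b^{-NT}\big(2^Hb^{1/6}\big)^T\sum_{n\ge1}(256\,\kappa^{1/2})^n\le A'\,b^{(C_*-N)T},$$
where $C_*=\tfrac16+H/\log_2b$. As $s(t)$ is nonincreasing, Eq. (1) follows.

## III. $N\gg1$ vicious walkers with stable noise

We treat both models together, for $0<\mu\le2$. The rescaled state is $Z_i(t)=t^{-1/\mu}V_i(t)$ for flights and $Z_i(t)=t^{-1/\mu}(Y_i(t),V_i(t))$ for accelerating walkers. It is a homogeneous Markov process in $\log t$. We write $|\cdot|$ for the maximum norm.

The *gaps* of a state are the components of the differences $Z_{i+1}-Z_i$. For a fixed noise, enlarging the initial gaps enlarges all later gaps.

Let $g_R(t)$ be the probability, starting with all gaps equal to $R$, of surviving to time $t$ with all gaps of $Z(t)$ greater than 1. Put $g=g_1$. Scaling and monotonicity give $g(tu)\ge g(t)g(u)$. Define
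$$\alpha_N=\inf_{t>1}\frac{-\log g(t)}{\log t},\qquad\text{so that}\quad g(t)\le t^{-\alpha_N}.\tag{9}$$
In particular $\alpha_1=0$. We will show that $\alpha_N$ is the survival exponent.

### Spreading the walkers

Fix $B>0$ and $p>1$, and let $t\ge2$. A *spreading* adds to the noises functions $f_i$ such that $f_{i+1}-f_i\ge0$ on $[1,t]$ and $f_{i+1}-f_i\ge Bt^{1/\mu}$ on $[3t/4,t]$. It reduces no gap, and it raises each gap of $Z(t)$ by at least $B/4$. If every spreading sends an event $F$ into an event $F'$, then
$$P(F)\le C\,P(F')^{1-1/p},\tag{10}$$
with $C$ independent of $t$, $F$ and $F'$.

For $\mu<2$, split $[1,3t/4]$ into $N-1$ equal intervals. Assign them in time order to walkers $N,N-1,\dots,2$. Inserting into each walker $i\ge2$, during its interval, a jump with size in $[2i,2i+1]Bt^{1/\mu}$ is a spreading. Let $n_i$ be the number of jumps of this kind in the noise. The $n_i$ are Poisson, with means bounded above and below uniformly in $t$. The Mecke formula [10] gives $P(F)\prod_iEn_i\le E[1_{F'}\prod_in_i]$, and Hölder's inequality gives Eq. (10).

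For $\mu=2$, let $f_i$ rise linearly from 0 to $iB\sqrt t$ on $[1,3t/4]$ and then stay constant. Its Cameron–Martin norm is bounded uniformly in $t$, so Hölder's inequality applies again.

With positive probability the noises are uniformly small on $[1,2]$. By Eq. (10), from any initial state allowed in Result 2, the system therefore has positive probability of surviving to time 2 with all gaps above any prescribed $R$. Hence $\alpha_N<\infty$, and
$$g(2t)\ge c_R\,g_R(t),\qquad s(t)\ge t^{-\alpha_N+o(1)}.\tag{11}$$

Let $\mathcal S_t$ be the event that the positions stay *weakly* ordered on $[1,t]$. For each fixed $R$,
$$\sup_{|z|\le R}P_z(\mathcal S_t,\ |Z(t)|\le R)\le t^{-\alpha_N+o(1)}.\tag{12}$$
To see this, raise the initial gaps to $2R+1$, which makes the ordering strict. A spreading with $B=8R+8$ then lifts the final gaps above 1. The probability is thus at most $Cg_{2R+1}(t)^{1-1/p}$. Now use Eqs. (9) and (11), and let $p\to\infty$.

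### Adding one walker

Let $\mu<2$. If $I\subset[2a,\infty)$, the Mecke formula gives
$$P\big(L\text{ has one jump in }I\text{ on }[0,h],\text{ and without it stays in }(-a,a)\big)=h\,\nu(I)\,P\big(|L|<a\text{ on }[0,h]\big).\tag{13}$$
The last factor is positive and depends only on $h/a^\mu$. We use this to prove
$$\alpha_{N+1}\le\alpha_N+1\qquad(\mu<2).\tag{14}$$

Fix $\eta>0$ and choose $K\ge2$ with $g(K)>K^{-\alpha_N-\eta}$. This inequality persists if we also require the noises on $[1,K]$ to be bounded by a large enough constant.

Start from $x_i(1)=v_i=i$ and concatenate $n\ge2$ scaled copies of that event, up to time $t=K^n$. With probability at least $t^{-\alpha_N-\eta}$, the $N$ walkers survive and end with gaps above 1. On this event $V_i\le B$ on $[1,K]$ and $V_i\le Bt^{1/\mu}$ on $[1,t]$, with $B$ independent of $n$.

Start an extra walker from $x(1)=v=B+2$. On $[1,K]$, let its noise make one jump larger than $(2B+4)t^{1/\mu}$ and otherwise move by less than 1. On $[K,t]$, let it move by less than $t^{1/\mu}$. By Eq. (13), this has probability at least $c/t$.

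The extra walker stays on top and ends with gaps above 1. Thus $N+1$ walkers satisfy $g_{B+2}(t)\ge c\,t^{-\alpha_N-1-\eta}$. Equations (9) and (11) give Eq. (14).

### Identifying the exponent

Take $0<\gamma<\mu$, or any $\gamma>0$ if $\mu=2$. As is standard for Markov chains on unbounded spaces, we use a weighted norm:
$$w(z)=\prod_i(1+|z_i|)^\gamma,\qquad \Lambda_N(t)=\sup_z\frac{E_z[w(Z(t));\mathcal S_t]}{w(z)}.$$
We have $\Lambda_N(tu)\le\Lambda_N(t)\Lambda_N(u)$ and $s(t)\le w(z)\Lambda_N(t)$. Also
$$|Z_i(t)|\le t^{-1/\mu}\Big(|z_i|+\sup_{u\le t}|L_i(u)|\Big),\tag{15}$$
so $\Lambda_N$ is bounded. We claim that
$$\Lambda_N(t)\le t^{-\beta_N+o(1)},\qquad \beta_N=\min_{1\le k\le N}\,[\alpha_k+(N-k)\gamma/\mu].\tag{16}$$

For $N=1$ this is just boundedness. For the induction step, fix $\beta<\beta_N=\min(\alpha_N,\ \beta_{N-1}+\gamma/\mu)$. Choose $K$ with $2K^{-\gamma/\mu}\Lambda_{N-1}(K)\le K^{-\beta}$. By Eq. (15), there is an $R$ such that
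$$E(1+|Z_i(K)|)^\gamma\le2K^{-\gamma/\mu}(1+|z_i|)^\gamma\qquad\text{whenever }|z_i|>R .$$
Drop the ordering constraint on such a walker and use independence. A step from time $K^j$ to $K^{j+1}$ that starts with $|Z|>R$ then multiplies the expected surviving weight by at most $K^{-\beta}$.

Split a trajectory on $[1,K^n]$ at the first and last indices $j$ with $|Z(K^j)|\le R$, if there are any. Between them use Eq. (12). For the step just after the last one use the boundedness of $\Lambda_N$. Every other step contributes $K^{-\beta}$. Summing over the two indices gives
$$\Lambda_N(K^n)\le C(n+1)^2K^{-\beta n},$$
which proves Eq. (16).

For $\mu=2$, a large $\gamma$ gives $\beta_N=\alpha_N$. For $\mu<2$, Eq. (14) gives $\beta_N\to\alpha_N$ as $\gamma\uparrow\mu$. Together with Eq. (11), this proves $s(t)=t^{-\alpha_N+o(1)}$.

For $\mu<2$, the sequence $N-\alpha_N$ is nondecreasing by Eq. (14) and at most $C_*$ by Eq. (1). This completes the proof of Result 2. Inserting the two-body exponent [5], accelerating walkers satisfy
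$$N-C_*\le\alpha_N(\mu)\le N-2+\frac1{\mu+2}\qquad(N\ge2,\ \mu<2).\tag{17}$$

### The Gaussian limit

Along any sequence $\mu\uparrow2$, the noises can be coupled so that they converge to the Brownian noise uniformly on bounded intervals. The event defining $g(K)$ involves only strict inequalities. Fatou's lemma and Eq. (9) therefore give $\limsup\alpha_k(\mu)\le\alpha_k(2)$. With Eq. (14), this proves the upper bound in Eq. (3).

For the lower bound, fix $K$ and $\gamma<2$. Take initial states that nearly attain $\Lambda_N^{(\mu)}(K)$. Along a subsequence, $k$ of the $z_i$ converge and the others tend to infinity. Keep only the ordering constraint among the $k$ convergent walkers. Weak ordering is preserved in the limit.

By Eq. (15), the weight ratio of each divergent walker has upper limit at most $K^{-\gamma/2}$. The full ratio is at most $\prod_i(1+\sup_{u\le K}|L_i(u)|)^\gamma$. This is uniformly integrable as $\mu\uparrow2$, by Eq. (A1) and the bound $Q(a)\le Ca^{-\mu}$ noted after Eq. (A2). Hence, with $\Lambda_0=1$,
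$$\limsup_{\mu\uparrow2}\Lambda^{(\mu)}_N(K)\le\max_{0\le k\le N}K^{-(N-k)\gamma/2}\Lambda_k^{(2)}(K).$$
Submultiplicativity gives $\alpha_N(\mu)\ge-\log\Lambda_N^{(\mu)}(K)/\log K$. Apply Eq. (16) at $\mu=2$, let $K\to\infty$, and then let $\gamma\uparrow2$. This proves Eq. (3).

## IV. Vicious Lévy flights

For flights, $\alpha_k(2)=k(k-1)/4$ [1], so the limit in Eq. (3) equals $N-3/2$ for all $N\ge2$. To finish the proof of Result 3, it suffices by Eq. (14) to show $\alpha_3(\mu)<3/2$ for $\mu<2$. The gain comes from letting the top flight escape in two jumps, the first of which may have any intermediate size.

We need a two-body estimate first. Let $t=2^n$ and start two flights at unit distance. They survive with probability $\asymp t^{-1/2}$ [3]. Survival and a final distance above $t^{1/\mu}$ are both increasing events in the increments of the difference process. By the Harris inequality [11], they occur together with probability at least $ct^{-1/2}$.

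Suppose one of the two noises exceeds $Rt^{1/\mu}$ in modulus. Then, for some $1\le k\le n$, it moves by more than $Rt^{1/\mu}/[2(n-k+1)^2]$ during $[2^{k-1},2^k]$. That move is independent of survival up to $2^{k-1}$. By Eq. (A1), survival together with such an excess has probability at most
$$C\sum_{k=1}^n2^{-k/2}\,\frac{2^k(n-k+1)^{2\mu}}{R^\mu t}\le C'R^{-\mu}t^{-1/2}.$$
Fix $R$ large. Then, with probability at least $ct^{-1/2}/2$, the pair survives, ends more than $t^{1/\mu}$ apart, and has noises bounded by $Rt^{1/\mu}$. Call this the *pair event*.

Now start three flights at $1,2,3$, and fix $2\le k\le n-1$. On $[1,2]$, let flight 1 make one downward jump of modulus above $2^{1/\mu}$, and let flights 1 and 2 otherwise move by less than $1/4$. Then impose scaled pair events on $[2,2^k]$ and on $[2^k,t]$.

All this has probability at least $ct^{-1/2}$. On the three time intervals, flight 2 stays below $9/4$, $B2^{k/\mu}$ and $Bt^{1/\mu}$, respectively, with $B$ independent of $k$ and $n$.

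Require the following of flight 3.

* On $[1,2]$ it makes one jump with size in $(B+2)[2^{k/\mu},2^{(k+1)/\mu})$, and otherwise moves by less than $1/4$.
* On $[2,2^k]$ it makes one jump larger than $(B+2)t^{1/\mu}$, and otherwise moves by less than $2^{k/\mu}$.
* On $[2^k,t]$ it moves by less than $t^{1/\mu}$.

By Eq. (13), this has probability at least $c\,2^{-k}\cdot2^k/t=c/t$. The three flights then survive and end with rescaled gaps above 1.

The events for different $k$ are disjoint, because the first large jump of flight 3 lies in different ranges. Thus
$$g(t)\ge c\,(n-2)\,t^{-3/2}.$$
For large $n$ the right side exceeds $t^{-3/2}$, and Eq. (9) gives $\alpha_3<3/2$.

For each $N\ge3$, the exponent is therefore strictly below $N-3/2$ on $0<\mu<2$ and tends to $N-3/2$ as $\mu\uparrow2$. It cannot be constant in $\mu$, which confirms the suggestion of Ref. [2]. Its jump at $\mu=2$ is
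$$\frac{N(N-1)}4-\Big(N-\frac32\Big)=\frac{(N-2)(N-3)}4 .$$
The values $1.31$ and $2.3$ reported in Ref. [2] agree with these inequalities and are close to equality in Eq. (14).

## V. Conclusion

Up to a bounded total correction, each vicious walker costs at least one power of $t$, whatever the symmetric Lévy noise. This holds for accelerating walkers and for flights. Like the Sparre Andersen theorem, the statement is independent of the jump law and needs no moment assumption. Stable noise with $\mu<2$ attains the bound, and Eq. (2) gives the large-$N$ form of its exponent to within $o(1)$.

For continuous-time stable flights, the prediction $N-3/2$ of Ref. [7] therefore has the right slope, but its constant is correct only in the limit $\mu\uparrow2$ when $N\ge3$. For accelerating walkers with $\mu<2$, Eq. (17) gives an upper bound that is linear in $N$ and lies below $N(N-1)/8$ for all $N\ge8$.

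The constant $C_*$ obtained here is very large, so Eq. (1) is informative only for large $N$, and we do not compute $\delta(\mu)$. For Gaussian accelerating walkers we have proved that the exponent exists and is at least $N-C_*$. We have not derived the value $0.71$ or the Gaussian upper bound conjectured in Ref. [2].

## Appendix: One stage of one walker

We say that a process *moves by* $a$ during an interval if its maximal distance from its value at the left endpoint is at least $a$. We repeatedly use $Q(a/\lambda)\le\lambda^2Q(a)$ for $\lambda\ge1$.

Two general inequalities are needed. Removing the jumps of modulus above $a$ and applying Doob's inequality to the rest gives
$$P\Big(\sup_{u\le h}|L(u)|\ge a\Big)\le hQ(a).\tag{A1}$$
The second is
$$\sup_{\xi}P\Big(\Big|\frac1h\int_0^hL(u)\,du-\xi\Big|\le a\Big)\le\frac{C_0}{\sqrt{hQ(a)}},\tag{A2}$$
with $C_0$ absolute. The average in Eq. (A2) has characteristic function $\varphi(k)=\exp[-h\int_0^1\psi(ku)\,du]$. Since $1-\sin x/x\ge c\min(1,x^2)$,
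$$\int_0^1\psi(ku)\,du\ge c\,Q(1/|k|),$$
and the right side is at least $ck^2a^2Q(a)$ for $|k|\le1/a$. Esseen's inequality [12] bounds the left side of Eq. (A2) by $Ca\int_{-1/a}^{1/a}|\varphi(k)|\,dk$, which proves it. The last display also gives $Q(a)\le Ca^{-\mu}$ for stable noise, uniformly in $\mu$.

Now condition on the past at the start of a stage of level $r$. Measure velocity in units of $\ell_r$ and time in units of $b^r$, and let $Q$ refer to the rescaled noise. Then $Q(1)=1$, $\sigma\le1$, $M(\sigma)\le1$ and $\sigma'\le b$.

For $d\ge1$ put $a=\ell_{r+d-1}/\ell_r$, so that
$$Q(a)=b^{1-d}\ge a^{-2}.$$
If $d\ge2$, the event $r'\ge r+d$ means $M(\sigma')>a$. It forces $V$ to move by $a/2$ during $[\sigma,b]$.

We prove three bounds:
$$P(y\ge k,\ r'\ge r+d)\le b^{5-k-d},\tag{A3}$$
$$P(y'=k',\ r'=r+d)\le b^{5-k'-d},\tag{A4}$$
$$P(\text{given mark},\ r'\ge r+d)\le b^{-14}Q(a)=b^{-13-d}.\tag{A5}$$
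Their geometric mean gives Eq. (4).

**Proof of Eqs. (5) and (A3).** For $k\ge1$, the event $y\ge k$ requires a move by $\ell_{r-1}/(4\ell_r)$ during $[\sigma,b^{1-k}]$. Equation (A1) bounds its probability by $16b^{2-k}$. This gives Eq. (5), and also Eq. (A3) for $d=1$. Both are trivial for $k=0$.

Let $d\ge2$. If $k=0$, the probability is at most $4b^{2-d}$. If $k\ge1$, either $V$ moves by $a/4$ during $[\sigma,b^{1-k}]$, or it moves by $a/4$ after the stopping time of the first move. The probability is then at most
$$16b^{2-k-d}+16b^{2-k}\cdot16b^{2-d}\le b^{5-k-d}.$$

**Proof of Eq. (A4).** The case $k'=0$ follows from Eq. (A3), and the case $k'=d=1$ is trivial. Let $k'=d\ge2$. Then $|V|$ exceeds $a$ during the stage but ends below $M(\sigma')/2$. After the first time at which $|V|>a$, its oscillation exceeds $a/2$, so it moves by $a/4$. The strong Markov property bounds the probability by $4b^{2-d}\cdot16b^{2-d}\le b^{5-2d}$.

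**Proof of Eq. (A5) when there is no exit.** In this case $|x(t)|\le2b$ up to time $b$. Divide $[b/2,b]$ into $m$ intervals of length $2h$, where $h=m^3/4$. On each of them, the second difference $x(u+2h)-2x(u+h)+x(u)$ has modulus at most $8b=32mh$.

This second difference depends only on the noise increments in its interval. It is a sum of two independent terms, one of which is distributed as $\int_0^hL$. By Eq. (A2), each of these $m$ independent conditions has probability at most $64C_0/\sqrt m$, which is at most $1/2$ for large $m$.

If $d\ge2$, then $V$ also moves by $a/(2m+2)$ on one of these intervals or on $[\sigma,b/2]$. That move is independent of at least $m-1$ of the conditions. For every $d\ge1$ the probability is therefore at most
$$4(m+1)^3\,b\,2^{1-m}\,Q(a).$$
Since $b=m^4$, this is at most $b^{-14}Q(a)$ for large $m$. We now fix $m$.

**Proof of Eq. (A5) for an exit.** By symmetry, consider an exit at $+2$ during an interval $J$ of length $\epsilon$. On the event in question, $M(\sigma')>a$. This holds also for $d=1$, because $M(\sigma')\ge2$.

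Call a jump *large* if its modulus exceeds a threshold $\theta\in(0,1)$. Let $n$ be the number of large jumps in $(\sigma,b]$. Let $S$ be $V-V(\sigma)$ with these jumps removed, and put $S^*=\sup_{[\sigma,b]}|S|$.

The Poisson variable $n$ has mean at most $b/\theta^2$. The martingale $S$ has variance rate $q\le1$ and jumps bounded by 1, so $E(S^*)^4\le Cb^2$. Hence
$$G=1+n+(3+S^*)/\theta$$
satisfies $EG^3\le C(b,\theta)$, uniformly in the law of the noise.

*Suppose the stage contains a large jump.* Single out one of maximal modulus. By the Mecke formula, the probability of this case is at most
$$E\int_{|z|>\theta}\mathrm{Leb}(I_z)\,\nu(dz).$$
Here $I_z$ is the set of times $u>\sigma$ with the following property. After an extra jump $z$ is inserted at $u$, the stage exits at $+2$ at a time $t\in J$ with $t\ge u$ and $M(t)>a$, and no jump in $(\sigma,t]$ has modulus above $|z|$.

If $u\in I_z$, the velocity without the inserted jump is bounded in modulus on $[\sigma,t]$ by $1+S^*+n|z|$. Consequently $a<G|z|$. With $x$ denoting the position without the insertion, the exit condition reads
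$$u=t+\frac{x(t)-2t}{z}.$$
Between any two such exit times, the right side is Lipschitz in $t$ with constant $G$. So $I_z$ has diameter at most $\epsilon G$, and it is empty unless $|z|>a/G$. This case therefore has probability at most
$$\epsilon\,E[G\,Q(a/G)]\le\epsilon\,C(b,\theta)\,Q(a).\tag{A6}$$

*Suppose the stage contains no large jump.* Let $F$ be the event that the walker driven by $S$ alone exits at $+2$ during $J$. Both $F$ and $1+S^*>a$ must occur. By the Cauchy–Schwarz inequality, this has probability at most
$$a^{-2}E[(1+S^*)^2;F]\le Cb\,P(F)^{1/2}\,Q(a).\tag{A7}$$

Let $\sigma+h$ be the right endpoint of $J$. We may assume $h>0$. If $qh<\theta$, then $P(F)\le\theta$ by Doob's inequality, because an exit requires $S$ to move by 1.

Otherwise $qh\ge\theta$, and so $h\ge\theta$. On $F$, the position at time $\sigma+h$ is within $\epsilon(3+S^*)$ of $2(\sigma+h)$. Unless $\epsilon(3+S^*)>\theta^2$, this confines the average of $S$ over $[\sigma,\sigma+h]$ to within $\theta$ of a fixed number. The Pruitt function of $S$ at $\theta$ is $q/\theta^2$, so Eq. (A2) bounds the probability of that confinement by $C_0\sqrt\theta$. In both cases,
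$$P(F)\le\theta+C_0\sqrt\theta+\epsilon\,\theta^{-2}E(3+S^*).$$

Choose $\theta$ small and then $1/\epsilon$ a large integer, both depending only on $b$. The sum of Eqs. (A6) and (A7) is then at most $b^{-14}Q(a)$. This proves Eq. (A5), and with it Eq. (4).
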